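\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\fqn}{\mathbb F_{q^n}}
\newcommand{\fqs}{\mathbb F_{q^s}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ww}{w}

\title{A short proof of the lower bound on the size of linear sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adriaensen and Santonastaso bounded from below the size of an $\fq$-linear set in $\PG(d,q^n)$ that meets some subspace in a canonical subgeometry.
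Their proof rests on a theorem of De Beule and Van de Voorde, obtained with R\'edei polynomials.
We give a self-contained proof of about one page, which consists of counting the linear factors of a determinant.
The same determinant characterizes the linear sets without points of weight 1.
As a result, the tight bound of Adriaensen and Santonastaso for prime $n$, known for $n \leq q$, holds for every $q$.
\end{abstract}

\section{Introduction}

A linear set is the set of points of $\PG(d,q^n)$ spanned by the non-zero vectors of an $\fq$-subspace.
Such sets arise throughout the theory of blocking sets and rank metric codes, see the surveys \cite{LV,Pol}.
A linear set of rank $k$ has at most $\frac{q^k-1}{q-1}$ points, and the question is how far below this number its size can drop.
The terminology used here is recalled in Section~\ref{sec:prelim}.

For linear sets of rank $n$ on a line, Bonoli and Polverino \cite{BP} derived an answer from the theorem on directions determined by a function \cite{BBBSS,Ball}.
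De Beule and Van de Voorde then treated general rank, first on the line and afterwards in higher dimension.
In the formulation of \cite{AS}, they proved the following.

\begin{result}[{\cite[Theorem 4.4]{DV}}] \label{res:DV}
An $\fq$-linear set of rank $k>d$ in $\PG(d,q^n)$ that meets a hyperplane in a canonical subgeometry has at least $q^{k-1} + \ldots + q^{k-d} + 1$ points.
\end{result}

The main theorem of Adriaensen and Santonastaso \cite[Theorem 1.4]{AS} allows a subspace of any dimension in place of the hyperplane.

\begin{theorem} \label{thm:main}
Let $L_U$ be an $\fq$-linear set of rank $k$ in $\PG(d,q^n)$, and let $\Omega$ be an $(r-1)$-space, $r<k$, that meets $L_U$ in a canonical $\fq$-subgeometry of $\Omega$.
Write $I_\Omega$ for the number of $r$-spaces that contain both $\Omega$ and a point of $L_U \setminus \Omega$.
Then
\[
 |L_U| \geq q^{k-1} + \ldots + q^{k-r} + I_\Omega.
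\]
\end{theorem}

The known proof has three stages.
On the line, one follows Fancsali, Sziklai and Tak\'ats \cite{FST}: one determines the shape of the R\'edei polynomial of an associated affine set, divides $X^{q^n}-X$ by it, and controls the degrees of the remainder in both variables \cite[Section 3]{DV}.
An induction on the dimension then gives Result~\ref{res:DV}.
Finally, that result is summed over the $r$-spaces through $\Omega$ \cite{AS}.

In this article we replace the first two stages by one observation.
There is a $k \times k$ determinant of degree $q + \ldots + q^{k-r-1}$ to which every point of weight $w$ contributes a linear factor of multiplicity at least $q + \ldots + q^{w-1}$.
If $\Omega$ is a hyperplane, this determinant specializes to a non-zero Moore determinant, and comparing degrees gives the bound.
The last stage is the count from \cite{AS}, which now takes a single line.
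No result on linear sets, directions or R\'edei polynomials is used.

To apply Theorem~\ref{thm:main} with $r \geq 1$, one needs a point of weight 1.
Csajb\'ok, Marino and Pepe described what happens if there is none, provided that $q$ is large.

\begin{result}[{\cite[Theorem 2]{CMP}}] \label{res:CMP}
Let $n \leq q$, and let $L_U$ be an $\fq$-linear set of rank at most $dn$ in $\PG(d,q^n)$ whose points all have weight at least $w \geq 2$.
Then $n$ has a divisor $s \geq w$ such that $U$ and $\langle U \rangle_{\fqs}$ define the same point set.
\end{result}

Under the same condition $n \leq q$, the dimension of this larger subspace was recently determined by De Beule, Demuys, Polverino and Zullo \cite{DDPZ}.
Our determinant, combined with Rado's theorem on independent transversals, shows that no condition on $q$ is needed in Result~\ref{res:CMP}.

\begin{theorem} \label{thm:weight}
A non-empty $\fq$-linear set $L_U$ in $\PG(d,q^n)$ has no points of weight 1 if and only if $n$ has a divisor $s \geq 2$ such that $U$ has $\fq$-codimension at most $s-2$ in $U' = \langle U \rangle_{\fqs}$.
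In that case, $L_U$ and $L_{U'}$ are the same point set.
\end{theorem}

This yields the second bound of Adriaensen and Santonastaso \cite[Theorem 1.6]{AS}, which they deduced from Result~\ref{res:CMP} for $n \leq q$.

\begin{theorem} \label{thm:prime}
Let $n$ be prime and let $q$ be any prime power.
Let $L_U$ be an $\fq$-linear set of rank $k$ spanning $\PG(d,q^n)$, and put $r = d - \left\lfloor \frac{k-(d+2)}{n-1} \right\rfloor$.
Then some $(r-1)$-space meets $L_U$ in a canonical subgeometry, and
\[
 |L_U| \geq q^{k-1} + \ldots + q^{k-r} + \frac{q^{n(d-r+1)}-1}{q^n-1}.
\]
Equality is attained for every $k$ with $d+1 \leq k \leq (d+1)n$.
\end{theorem}

In particular, for prime $n$ the bound of Result~\ref{res:DV} holds for all spanning linear sets of rank $k \leq d+n$, as Jena and Van de Voorde expected \cite[\S 2.5 (B)]{JV}.

Several of our ideas have precedents.
Computing a determinant from its linear factors goes back to Moore \cite{Moore}.
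Frobenius conjugates of $U$, and the fact that points of weight at least 2 are multiple zeros of suitable minors, are central in \cite{CMP}.
Sziklai \cite{Szi} bounds the size of small minimal blocking sets by comparing orders of vanishing with a degree, and also uses base-$q$ expansions to separate monomials as we do in Lemma~\ref{lm:deficient}.
Intersecting an extremal set with its translate, as in Lemma~\ref{lm:progression}, is the basic step of Hamidoune's isoperimetric method \cite{Ham}.

\bigskip

\textbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes the notation.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which is independent of everything after it.
Sections~\ref{sec:weight} and~\ref{sec:prime} prove Theorems~\ref{thm:weight} and~\ref{thm:prime}.

\section{Preliminaries} \label{sec:prelim}

\begin{notation}
We write $V = \fqn^{d+1}$, with standard basis $\e_0, \dots, \e_d$, and we identify the points of $\PG(d,q^n)$ with the 1-dimensional $\fqn$-subspaces of $V$.
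For $m \geq 0$ we put $[m] = \frac{q^m-1}{q-1}$.
\end{notation}

\subsection{Linear sets}

An $\fq$-subspace $U$ of $V$ of dimension $k$ defines the \emph{$\fq$-linear set}
\[
 L_U = \{ \langle u \rangle_{\fqn} : u \in U \setminus \{\mathbf 0\} \}
\]
of \emph{rank} $k$.
The \emph{weight} of a point $P$ is $\ww(P) = \dim_{\fq}(U \cap P)$.
Each non-zero vector of $U$ lies in exactly one point, so $\sum_{P \in L_U} [\ww(P)] = [k]$.

\begin{definition}
The \emph{excess} of $U$ is
\begin{equation} \label{eq:excess}
 \eps(U) = [k] - |L_U| = \sum_{P \in L_U} \big( [\ww(P)] - 1 \big).
\end{equation}
\end{definition}

A point of weight $w$ contributes $q + \ldots + q^{w-1}$ to the excess, which is $0$ if $w=1$.

An $(r-1)$-space $\Omega = \PG(W,\fqn)$ meets $L_U$ in a \emph{canonical subgeometry} of $\Omega$ if $U \cap W$ is the $\fq$-span of an $\fqn$-basis of $W$.
Then all points of $L_U \cap \Omega$ have weight 1.
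For $r=1$ the condition says that $\Omega$ is a point of weight 1, and for $r=0$ it is void.

\begin{remark}
For $r \geq 2$ it is equivalent to require only that $L_U \cap \Omega$ is a canonical subgeometry as a point set.
Indeed, take distinct points $P$ and $\langle v \rangle_{\fqn}$ of this set, with $v \in U$.
The line joining them contains $q$ points of $L_U$ other than $P$, and the vectors $u+v$ with $u \in U \cap P$ give $q^{\ww(P)}$ such points.
So all weights in $\Omega$ equal 1, and $\dim_{\fq}(U \cap W) = r$ by \eqref{eq:excess}.
\end{remark}

\subsection{Moore determinants}

If $a_1, \dots, a_m \in \fqn$ are linearly independent over $\fq$, then
\begin{equation} \label{eq:moore}
 \det \big( a_i, \, a_i^q, \, \dots, \, a_i^{q^{m-1}} \big)_{1 \leq i \leq m} \neq 0.
\end{equation}
Otherwise, a dependency between the columns would give a non-zero polynomial $\sum_{j<m} c_j X^{q^j}$, of degree at most $q^{m-1}$, vanishing on all $q^m$ elements of $\langle a_1, \dots, a_m \rangle_{\fq}$.

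\section{General bounds}

\subsection{Proof of Theorem \ref{thm:main}} \label{sec:main}

Let $U$ have $\fq$-basis $u_1, \dots, u_k$, let $0 \leq r < k$, and let $\varphi \colon V \to \fqn^{r+1}$ be an $\fqn$-linear map.
To a vector $u = (x_0, \dots, x_d)$ we attach the linear form $\ell_u = x_0 Y_0 + \ldots + x_d Y_d$ in the indeterminates $Y_0, \dots, Y_d$, and the row
\[
 R(u) = \big( \varphi(u), \ \ell_u^{\,q}, \ \ell_u^{\,q^2}, \ \dots, \ \ell_u^{\,q^{k-r-1}} \big)
\]
of length $k$.
Let $D_\varphi \in \fqn[Y_0, \dots, Y_d]$ be the determinant with rows $R(u_1), \dots, R(u_k)$.
Since $R$ is $\fq$-linear, another choice of basis only multiplies $D_\varphi$ by a non-zero constant.

\begin{lemma} \label{lm:det}
If $D_\varphi$ is not the zero polynomial, then $\eps(U) \leq [k-r] - 1$.
\end{lemma}

\begin{proof}
Let $P = \langle v \rangle_{\fqn}$, with $v \in U$, be a point of weight $w$.
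Choose a basis of $U$ that starts with $v, \lambda_2 v, \dots, \lambda_w v$, where $\lambda_i \in \fqn$.
For $2 \leq i \leq w$, subtract $\lambda_i$ times the first row from the $i$th row, which becomes
\[
 \big( 0, \dots, 0, \ (\lambda_i^q - \lambda_i) \, \ell_v^{\,q}, \ (\lambda_i^{q^2} - \lambda_i) \, \ell_v^{\,q^2}, \ \dots \big).
\]
A non-zero term in the expansion of the determinant takes its entries in these $w-1$ rows from $w-1$ different columns, none of them among the first $r+1$.
Hence $D_\varphi$ is divisible by $\ell_v^{\,q + \ldots + q^{w-1}}$.

Different points give non-proportional linear forms, so the product of these divisors over all $P \in L_U$ divides $D_\varphi$.
This product has degree $\eps(U)$, and $D_\varphi$ has degree $q + \ldots + q^{k-r-1} = [k-r]-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\Omega = \PG(W,\fqn)$.
Since $[k] - [k-r] = q^{k-1} + \ldots + q^{k-r}$, we have to show that
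\[
 \eps(U) \leq [k-r] - I_\Omega.
\]

Suppose first that $\Omega$ is a hyperplane, so that $d=r$ and $I_\Omega = 1$.
Choose coordinates in which $U \cap W$ has $\fq$-basis $\e_1, \dots, \e_r$, and extend this to a basis of $U$ by vectors whose $0$th coordinates are $a_1, \dots, a_{k-r}$.
The $a_i$ are linearly independent over $\fq$, because the $0$th coordinate is an $\fq$-linear map on $U$ with kernel $U \cap W$.
Take $\varphi = \mathrm{id}$ and evaluate $D_\varphi$ at $Y = (1,0,\dots,0)$.
The first $r$ rows become $(\e_j, 0, \dots, 0)$, $1 \leq j \leq r$, and expanding along them leaves
\[
 \pm \det \big( a_i, \, a_i^q, \, \dots, \, a_i^{q^{k-r-1}} \big)_{1 \leq i \leq k-r}.
\]
This is non-zero by \eqref{eq:moore}, so Lemma~\ref{lm:det} gives the claim.

In general, let $\PG(W_i,\fqn)$, $1 \leq i \leq I_\Omega$, be the $r$-spaces counted by $I_\Omega$, and let $U_i = U \cap W_i$ have dimension $k_i > r$.
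Each vector of $U \setminus W$ lies in exactly one $U_i$, so $\sum_i (q^{k_i} - q^r) = q^k - q^r$, that is, $\sum_i [k_i - r] = [k-r]$.
Likewise, each point of $L_U \setminus \Omega$ lies in exactly one $L_{U_i}$, with unchanged weight, while the points in $\Omega$ contribute no excess.
The hyperplane case, applied to each $U_i$ in $W_i$, therefore gives
\[
 \eps(U) = \sum_{i=1}^{I_\Omega} \eps(U_i) \leq \sum_{i=1}^{I_\Omega} \big( [k_i - r] - 1 \big) = [k-r] - I_\Omega. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:weight}} \label{sec:weight}

We will see that the absence of points of weight 1 forces $D_\varphi$ to vanish identically.
To exploit this, we use the vector space case of Rado's theorem.

\begin{result}[{\cite{Rado}}] \label{res:Rado}
Let $B_1, \dots, B_k$ be subspaces of a finite vector space.
There exist linearly independent vectors $b_1 \in B_1, \dots, b_k \in B_k$ if and only if $\dim \sum_{i \in J} B_i \geq |J|$ for all $J \subseteq \{1,\dots,k\}$.
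\end{result}

In the next two lemmas, $L_U$ has rank $k$ and spans $\PG(d,q^n)$, with $d \geq 1$.
Let $G$ be the $k \times (d+1)$ matrix whose rows are a basis $u_1, \dots, u_k$ of $U$.
Its columns $g_0, \dots, g_d$ span a $(d+1)$-dimensional subspace $A$ of $\fqn^k$.
Let $\sigma$ be the bijection of $\fqn^k$ that raises each coordinate to the $q$th power.
For $T \subseteq \Z$ put
\[
 A_T = \sum_{j \in T} \sigma^j(A), \qquad \rho(T) = \dim_{\fqn} A_T.
\]
The function $\rho$ is monotone and invariant under translation of $T$, and Grassmann's identity gives
\begin{equation} \label{eq:submod}
 \rho(T \cup T') + \rho(T \cap T') \leq \rho(T) + \rho(T').
\end{equation}
We call a finite non-empty set $T$ \emph{deficient} if $\rho(T) \leq |T|$.

\begin{lemma} \label{lm:deficient}
If $L_U$ has no points of weight 1, then $\{0, \dots, k-2\}$ has a deficient subset.
\end{lemma}

\begin{proof}
All weights are at least 2, so $(q+1)|L_U| \leq [k] < 2q^{k-1}$.
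Hence $\eps(U) > [k] - q^{k-1} = [k-1]$.
By Lemma~\ref{lm:det} with $r=1$, we have $D_\varphi = 0$ for every linear map $\varphi \colon V \to \fqn^2$.

Any two vectors $a,b \in A$ occur as the first two columns of some $D_\varphi$.
The other columns are $\sum_h Y_h^{q^j} \sigma^j(g_h)$ for $1 \leq j \leq k-2$.
Thus
\[
 0 = \sum_{h_1, \dots, h_{k-2}} \det \big( a, b, \sigma(g_{h_1}), \dots, \sigma^{k-2}(g_{h_{k-2}}) \big) \, Y_{h_1}^{q} Y_{h_2}^{q^2} \cdots Y_{h_{k-2}}^{q^{k-2}}.
\]
The monomials are pairwise distinct, since the base-$q$ expansion of the exponent of $Y_h$ determines the set $\{ j : h_j = h \}$.
So every coefficient vanishes.
By multilinearity, it is impossible to pick linearly independent vectors from the $k$ subspaces
\[
 A, \ A, \ \sigma(A), \ \dots, \ \sigma^{k-2}(A),
\]
one from each.
By Result~\ref{res:Rado}, some $c \geq 1$ members of this list span a space of dimension at most $c-1$.
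The exponents of $\sigma$ in these members form a non-empty set $T$ with $|T| \geq c-1 \geq \rho(T)$.
\end{proof}

\begin{lemma} \label{lm:progression}
If $\{0, \dots, k-2\}$ has a deficient subset, then $t \, (\rho(t\Z) - 1) \leq k-2$ for some integer $t \geq 1$.
\end{lemma}

\begin{proof}
Choose a deficient set $T \subseteq \Z$ with $m = \max T - \min T$ as small as possible and, subject to this, with $|T|$ as large as possible.
Translate it so that $\min T = 0$.
We have $m \leq k-2$, and $m > 0$ because $\rho(\{0\}) = d+1 \geq 2$.
Let $t$ be the least positive element of $T$, and put $T' = T+t$.

The set $T \cap T'$ contains $t$ and lies in $\{t, \dots, m\}$, so it is not deficient, by the minimality of $m$.
Together with \eqref{eq:submod}, this gives
\begin{equation} \label{eq:two}
 \rho(T \cap T') \geq |T \cap T'| + 1, \qquad \rho(T \cup T') \leq |T \cup T'| - 1.
\end{equation}
Therefore $(T \cup T') \setminus \{0\}$ is deficient.
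It contains $T'$ and lies in $\{t, \dots, t+m\}$, so it equals $T'$, by the maximality of $|T|$.
This means that $x - t \in T$ for every positive $x \in T$, and hence $T = \{0, t, 2t, \dots, m\}$.

Now \eqref{eq:two} reads $\rho(T \cap T') \geq |T| \geq \rho(T \cup T')$.
It follows that $A_T = A_{T'} = \sigma^t(A_T)$, and that this space has dimension $|T|$.
Since it contains $A$, it equals $A_{t\Z}$.
Thus $t \, (\rho(t\Z)-1) = t \, (|T|-1) = m \leq k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weight}]
Suppose that $U$ has codimension at most $s-2$ in $U'$.
Every point of $L_{U'}$ meets $U'$ in $\fq$-dimension at least $s$, and so meets $U$ in dimension at least 2.
Hence $L_U = L_{U'}$, and $L_U$ has no points of weight 1.

Conversely, suppose that $L_U$ has rank $k$ and no points of weight 1.
We may assume that it spans $\PG(d,q^n)$.
If $d=0$, then $2 \leq k \leq n$ and we can take $s=n$.
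Otherwise, let $t$ be given by Lemmas~\ref{lm:deficient} and~\ref{lm:progression}, and put $s = \gcd(t,n)$ and $c = \rho(t\Z)$.
As $\sigma^n$ is the identity, $A_{t\Z} = A_{s\Z}$ is invariant under $\sigma^s$.
Its reduced echelon basis is unique, hence fixed by $\sigma^s$, and so has entries in $\fqs$.
Let $M$ be the $k \times c$ matrix with this basis as its columns.
Then $G = MN$ for some $c \times (d+1)$ matrix $N$ over $\fqn$, so $U$ lies in the $\fqs$-span of the $c$ rows of $N$.
Consequently
\[
 k \leq \dim_{\fq} \langle U \rangle_{\fqs} \leq sc \leq s + t(c-1) \leq k + s - 2.
\]
This proves both $s \geq 2$ and the bound on the codimension.
\end{proof}

\begin{remark}
To obtain Result~\ref{res:CMP} for all $q$, take the largest $s$ allowed in Theorem~\ref{thm:weight}.
Then $L_{U'}$, viewed as an $\fqs$-linear set, has a point of weight 1.
If not, the theorem applied over $\fqs$ would give $s' \geq 2$ with $ss' \mid n$ such that $U$ has codimension at most $s(s'-2) + s - 2 \leq ss'-2$ in its $\F_{q^{ss'}}$-span, against the choice of $s$.
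This point belongs to $L_U$ and has weight at most $s$ there, so $w \leq s$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:prime}} \label{sec:prime}

With Theorem~\ref{thm:weight} available, we can follow the deduction and the example of \cite[Section 3.2]{AS}.

\begin{proof}[Proof of Theorem \ref{thm:prime}]
If $k = d+1$, then $r = d+1$, the set $L_U$ is a canonical subgeometry, and the bound holds with equality.
So let $d+2 \leq k \leq (d+1)n$.
Then $0 \leq r \leq d$, and $r$ is the unique integer satisfying
\begin{equation} \label{eq:r}
 (d-r)n + 2 \leq k-r \leq (d-r+1)n.
\end{equation}

Let $\Omega = \PG(W,\fqn)$ be a largest subspace, possibly empty, that meets $L_U$ in a canonical subgeometry, and put $m = \dim_{\fqn} W$.
The subspace $\overline U = (U+W)/W$ has $\fq$-dimension $k-m > 0$ and spans $V/W$.
A point $W'/W$ has weight $\dim_{\fq}(U \cap W') - m$ in $L_{\overline U}$.
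If this weight were 1, then $\PG(W',\fqn)$ would meet $L_U$ in a canonical subgeometry, contrary to the choice of $\Omega$.
So Theorem~\ref{thm:weight} applies to $\overline U$, with $s=n$ because $n$ is prime.
It shows that $\overline U$ has codimension at most $n-2$ in $V/W$, and that $L_{\overline U}$ contains every point of $\PG(V/W,\fqn)$.
By the first statement, \eqref{eq:r} holds with $m$ in place of $r$, so $m=r$.
By the second, $I_\Omega = \frac{q^{n(d-r+1)}-1}{q^n-1}$.
The bound now follows from Theorem~\ref{thm:main}.

For equality, take $U = U_1 \times \fq^r$, where $U_1$ is any $\fq$-subspace of $\fqn^{d-r+1}$ of dimension $k-r$.
By \eqref{eq:r} and Grassmann's identity, $L_{U_1}$ contains all $\frac{q^{n(d-r+1)}-1}{q^n-1}$ points of $\PG(d-r,q^n)$.
In particular, $L_U$ spans $\PG(d,q^n)$.
The $q^{k-r}(q^r-1)$ vectors of $U$ outside $U_1 \times \{\mathbf 0\}$ have a coordinate in $\fq^*$ among the last $r$ positions, so they span points of weight 1.
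They account for exactly $q^{k-r}[r] = q^{k-1} + \ldots + q^{k-r}$ further points.
\end{proof}

\end{document}
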